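\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{\Gamma}}

\begin{document}
\title{Multiple access with linearly dependent messages: Capacity and strong converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of a multiple-access channel is known when each transmitter holds a subset of a collection of independent messages. After network coding or coded storage, the transmitters instead hold linear combinations of the messages. Recovering the messages from them is the inverse compute-and-forward problem. It has been solved for scalar Gaussian channels under rank conditions on the equations, while for general discrete channels only achievable rates were known. In this work we determine the capacity region for every discrete memoryless multiple-access channel, any number of transmitters, and any system of equations over a finite field or a finite abelian group. The region involves one channel use and an auxiliary word of $d$ group symbols. We show that it converges exponentially fast in $d$, so that it can be computed to any accuracy by linear programming. We next prove a strong converse, using the density Hales--Jewett theorem. We furthermore obtain the capacity region of the vector Gaussian channel, with no rank conditions, as an explicit convex program. Superposition coding on the common parts of the messages is always optimal in the Gaussian case, whereas on discrete channels it can lose an unbounded factor.
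\end{abstract}

\begin{IEEEkeywords}
multiple-access channel, inverse compute-and-forward, correlated sources, structured codes, strong converse
\end{IEEEkeywords}

\section{Introduction}

Coding theorems for the multiple-access channel (MAC) usually begin by handing out independent messages, each to one transmitter or to a group of transmitters. The last hop of a network seldom receives its messages in this form. Linear network coding and compute-and-forward \cite{NG} leave each transmitter with linear combinations of the messages, as does an erasure code in a storage system. In this work we determine the rates at which a receiver can recover the messages from such transmitters, for every discrete memoryless or vector Gaussian MAC and every system of linear combinations.

\subsection{Goal and motivation}

Consider three transmitters holding $w_1$, $w_2$ and $w_1+w_2$. No two of them share any information, so superposition coding gives them independent channel inputs. Yet if all three apply the same linear map, their outputs sum correctly, and the channel may reward this. With more transmitters, nonlinear forms of coordination appear. For instance, four transmitters holding $w_1+iw_2$, $i=0,1,2,3$, may each evaluate the same quadratic form, and the third difference of the four values vanishes. A converse has to account for every such possibility.

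We do this without classifying the possibilities. The auxiliary random variable is a dummy copy of the message array, and each transmitter may apply any function to the part of it that it would see. This makes the converse immediate. Two things then need proof: that every such choice can be turned into a code, and that a short dummy array is almost as good as a long one. Without the second fact the characterization could not be evaluated. Both follow by passing between arrays of different lengths with a random affine map.

\subsection{Related work}

{\bf Common messages and correlated sources.} Ahlswede \cite{Ahl71} and Liao \cite{Liao} solved the MAC with independent messages. Slepian and Wolf \cite{SW} added a common message, and Han \cite{Han} allowed each message to be known to an arbitrary set of transmitters. Gaussian versions appear in \cite{BLW,RV}. For general correlated sources, the sufficient condition of Cover, El Gamal and Salehi \cite{CES} is not necessary \cite{Dueck81a}.

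{\bf Inverse compute-and-forward.} The problem considered here was introduced for two transmitters by Song, Devroye and Nazer \cite{SDN}. Chen, Song and Devroye \cite{CSD} treated any number of transmitters, each holding one equation, under full-rank conditions on the coefficients. They gave a superposition inner bound for discrete channels and proved that it is tight for the scalar Gaussian channel. To our knowledge, the discrete capacity region has remained open, even for the three transmitters above.

{\bf Structured codes.} Heidari, Shirani and Pradhan \cite{HSP,HP} showed that affine codes improve on \cite{CES} for three sources with an additive relation. Their sufficient conditions also apply to nonuniform sources, which we do not treat. Our encoder extends their affine layer from one symbol per channel use to $d$ symbols, and to arbitrary systems of equations. Following a coset code by a symbol map goes back to Gallager \cite[Sec.~6.2]{Gal}. Sorting errors by a subgroup or by a rank is familiar from group codes \cite{CF} and from simultaneous decoding of linear codes \cite{LFPNG}.

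{\bf Strong converses.} For independent messages, the strong converse is due to Dueck \cite{Dueck81b} and Ahlswede \cite{Ahl82}; see \cite{HY} for recent work on the Gaussian case. The discrete proofs discard the badly decoded messages and then restore approximate independence of the inputs. Here it is a whole group structure that has to be restored, for which we use the theorem of Furstenberg and Katznelson \cite{FK}.

\subsection{Contributions and outline}
\begin{itemize}
\item {\bf Preliminaries:} Section \ref{sec:prelim} sets out the model, the properties of random affine maps, and a decoder that intersects one list for each subgroup.
\item {\bf Discrete channels:} In Section \ref{sec:dm}, Theorem \ref{thm:cap} gives the capacity region and Theorem \ref{thm:approx} shows that it is computable, with an explicit error bound. We then compare it with superposition coding.
\item {\bf Strong converse:} In Section \ref{sec:strong}, Theorem \ref{thm:strong} shows that the error probability tends to one at all rates outside this region.
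\item {\bf Gaussian channels:} In Section \ref{sec:gauss}, Theorem \ref{thm:gauss} gives the capacity region for any number of antennas and any system of equations.
\end{itemize}

\section{Preliminaries, Notation, and the List-Intersection Decoder}
\label{sec:prelim}

Logarithms are natural and $C(x):=\frac12\log(1+x)$. For a vector $R$ and a scalar $\delta$, the vector $(R-\delta)^+$ has entries $\max(R_j-\delta,0)$.

\subsection{Linearly dependent messages}

Fix finite abelian groups $G_1,\dots,G_J$, one for each of $J$ message sections. Let $\cE$ be the finite set of tuples $E=(E_1,\dots,E_J)$ in which $E_j$ is a subgroup of $G_j$. Sums and inclusions of tuples are taken componentwise, and $G:=(G_1,\dots,G_J)$. For nonnegative integers $k=(k_1,\dots,k_J)$ define:

$\bullet$ the group $E^k:=\prod_jE_j^{k_j}$, where a single integer $d$ in the exponent stands for $(d,\dots,d)$;

$\bullet$ the coset $w\bmod E:=w+E^k$ of $w\in G^k$;

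$\bullet$ the {\it type} $\langle w\rangle\in\cE$ of $w\in G^k$, whose $j$-th entry is the subgroup generated by the $k_j$ symbols of $w$ in section $j$;

$\bullet$ the linear form $\rho(E,R):=\sum_jR_j\log|E_j|$, so that $|E^k|=e^{\rho(E,k)}$.

The message $W$ is uniform on $G^k$. Transmitter $i\in\{1,\dots,K\}$ knows $W\bmod N_i$, for a fixed $N_i=(N_{i1},\dots,N_{iJ})\in\cE$. Equivalently, it knows the image of each symbol of section $j$ under a homomorphism with kernel $N_{ij}$. The groups do not change with the blocklength.

Three cases are of particular interest.
\begin{enumerate}
\item Taking $G_j=\mathbb Z_2$ and $N_{ij}\in\{0,G_j\}$ gives the model of \cite{Han}.
\item In inverse compute-and-forward, messages $w_l\in\mathbb F_p^{m_l}$ with $m_1\ge\dots\ge m_J$ are padded with zeros, and transmitter $i$ knows $\sum_la_{il}w_l$. Section $j$ consists of the $k_j=m_j-m_{j+1}$ positions where exactly $w_1,\dots,w_j$ are present, with $m_{J+1}=0$. Then $G_j=\mathbb F_p^j$, and $N_{ij}$ is the kernel of $(a_{i1},\dots,a_{ij})$.
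\item Taking $J=1$ gives lossless transmission of any $K$ memoryless sources whose joint law is uniform on a subgroup of a product of finite abelian groups.
\end{enumerate}

We will often use the following inequality, valid for $R\ge0$ and $\delta\ge0$:
\begin{equation}
\rho\big(E,(R-\delta)^+\big)\le\max\{0,\ \rho(E,R)-\delta\log2\}. \label{eq:slack}
\end{equation}
Indeed, if the left side is positive, then some $j$ has $|E_j|\ge2$ and $R_j>\delta$. That term decreases by at least $\delta\log 2$, and no term increases.

\subsection{Channels and codes}

The channel is memoryless with law $V(y|x)$, where $x=(x_1,\dots,x_K)$. All alphabets are finite until Section \ref{sec:gauss}, and $\cY$ denotes the output alphabet. A $(k,n)$ code consists of $K$ encoders, the $i$-th of which maps $W\bmod N_i$ to $n$ input letters, and a decoder which estimates $W$ from $Y^n$. We write $x_t(w)$ for the $K$-tuple sent at time $t$, and $P_e$ for the average error probability.

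A vector $R\ge0$ is achievable if there are $(k(n),n)$ codes with $k(n)/n\to R$ and $P_e\to0$. Thus $R_j$ counts symbols of $G_j$ per channel use. The capacity region $\cC$ is the set of achievable vectors, and is closed by a diagonal argument.

Given $W\bmod E$, the message is uniform on $|E^k|$ values. Fano's inequality and memorylessness therefore give, for every code and every $E\in\cE$,
\begin{equation}
(1-P_e)\rho(E,k)-\log2\ \le\ I(W;Y^n\,|\,W\bmod E)\ \le\ \sum_{t=1}^nI(X_t;Y_t\,|\,W\bmod E). \label{eq:fano}
\end{equation}

\subsection{Random affine maps}

Fix a positive integer $\nu$ with $\nu G_j=0$ for all $j$. A {\it random affine map} $\alpha:G^a\to G^b$ acts on section $j$ by
\[ \alpha(u)_j=u_j\Phi_j+\Psi_j. \]
Here $\Phi_j$ is an $a_j\times b_j$ matrix with uniform entries in $\mathbb Z_\nu$, $\Psi_j$ is uniform on $G_j^{b_j}$, and all entries are independent.

Let $\ell\ge1$. An {\it $E$-sample} in $G^a$ is a tuple $(u^0,\dots,u^\ell)$ obtained by picking a uniform coset of $E^a$ and then drawing $\ell+1$ independent uniform elements from it. A fixed tuple $(u^0,\dots,u^\ell)$ is {\it $E$-generic} if, for each $j$, the vectors
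\begin{equation}
\big(u^1_{j,c}-u^0_{j,c},\ \dots,\ u^\ell_{j,c}-u^0_{j,c}\big)\in G_j^\ell,\qquad c=1,\dots,a_j, \label{eq:gens}
\end{equation}
generate exactly the subgroup $E_j^\ell$. In particular, a pair $(u,u')$ is $E$-generic if and only if $\langle u'-u\rangle=E$. Put
\[ \eta(d,\ell):=2^{-d}\sum_j|G_j|^\ell. \]

\begin{lemma}\label{lem:affine}
{\it Properties of random affine maps.} For every $E\in\cE$:

a) For each realization of $\alpha$, the coset $\alpha(u)\bmod E$ is determined by $u\bmod E$.

b) Each $\alpha(u)$ is uniform on $G^b$, and the image under $\alpha$ of an $E$-generic tuple is an $E$-sample.

c) An $E$-sample in $G^d$ is $E$-generic with probability at least $1-\eta(d,\ell)$.
\end{lemma}
\begin{IEEEproof}
Part a) holds because integer combinations of elements of $E_j$ lie in $E_j$.

For b), the shifts $\Psi_j$ make $\alpha(u^0)$ uniform and independent of the matrices $\Phi_j$, which determine the differences $\alpha(u^s)-\alpha(u^0)$. In any one output position of section $j$, the vector of these $\ell$ differences is the combination of the vectors \eqref{eq:gens} with coefficients from one column of $\Phi_j$. This is the image of a uniform element under a surjective homomorphism $\mathbb Z_\nu^{a_j}\to E_j^\ell$, and so it is uniform. Different positions use independent columns. The $\ell$ differences are therefore independent and uniform on $E^b$.

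For c), the $d$ vectors \eqref{eq:gens} are independent and uniform on $E_j^\ell$. If they fail to generate it, they all lie in the kernel of a nontrivial character of $E_j^\ell$. There are fewer than $|G_j|^\ell$ such characters, and each kernel has index at least $2$. A union bound completes the proof.
\end{IEEEproof}

\subsection{A list-intersection decoder}

Two messages whose difference has type $E$ will have codewords that share a part, denoted by $T_E$, and are otherwise independent. The next lemma gives the resulting rate conditions. It applies to finite alphabets, and also to Gaussian channels with jointly Gaussian $(X,(T_E)_{E\in\cE})$.

\begin{lemma}\label{lem:dec}
{\it Decoding by intersecting lists.} Fix a law for $(X,(T_E)_{E\in\cE})$, let $Y$ be the channel output for input $X$, and put $I_E=I(X;Y|T_E)$. Suppose that a random codebook assigns sequences $X^n(w)$ and $T_E^n(w)$ to each $w\in G^k$ so that:

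a) for each $w$, the letters $(X_t(w),(T_{E,t}(w))_E)$, $t=1,\dots,n$, are i.i.d.\ with the given law;

b) if $w'\ne w$ and $\langle w'-w\rangle=E$, then $T_E^n(w')=T_E^n(w)$, and $X^n(w)$ and $X^n(w')$ are conditionally independent given this sequence.

Suppose also that, for a fixed $\epsilon>0$, we have $\rho(E,k)\le n(I_E-\epsilon)$ whenever $E$ is the type of a nonzero element of $G^k$. Then there is a decoder whose error probability, averaged over the codebook, tends to zero as $n\to\infty$.
\end{lemma}
\begin{IEEEproof}
{\bf Decoding:} For each $E$ the receiver forms the list
\[ L_E=\Big\{w:\ \sum_{t=1}^n\log\frac{V(Y_t|X_t(w))}{p_{Y|T_E}(Y_t|T_{E,t}(w))}\ \ge\ n(I_E-\epsilon/2)\Big\}. \]
It outputs the element of $\bigcap_EL_E$ if there is exactly one.

{\bf Probability of error:} Let $w$ be sent. By a) and the law of large numbers, $w$ lies in all the lists with probability tending to one. Let $w'\ne w$ and $E=\langle w'-w\rangle$. By b), $X^n(w')$ is independent of $Y^n$ given $T_E^n(w)$. The exponential of the sum defining $L_E$, evaluated at $w'$, therefore has expectation $1$. Markov's inequality gives $\Pr\{w'\in L_E\}\le e^{-n(I_E-\epsilon/2)}$. At most $e^{\rho(E,k)}$ messages differ from $w$ by an element of type $E$. Hence a wrong message survives the intersection with probability at most $|\cE|e^{-n\epsilon/2}$.
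\end{IEEEproof}

\section{Discrete memoryless channels}
\label{sec:dm}

We first characterize the capacity region, then bound the size of the auxiliary variable needed for a given accuracy, and finally compare with superposition coding.

\subsection{The capacity region}

A {\it strategy of order $d$} consists of a finite-valued time-sharing variable $Q$, an independent $U$ uniform on $G^d$, and inputs of the form
\[ X_i=f_i(U\bmod N_i,\ Q),\qquad i=1,\dots,K. \]
We abbreviate this to $X=f(U,Q)$, and set
\[ I_E:=I(X;Y\,|\,U\bmod E,\ Q). \]
Let $\cR_d$ be the set of $R\ge0$ for which some strategy of order $d$ satisfies
\begin{equation}
\sum_{j=1}^JR_j\log|E_j|\ \le\ I(X;Y\,|\,U\bmod E,\ Q)\qquad\text{for all }E\in\cE. \label{eq:region}
\end{equation}
Each value of $Q$ selects one of finitely many tuples of maps, and $I_E$ is linear in the law of that tuple. Thus $\cR_d$ is the projection of the feasible set of a finite linear program, and in particular it is closed. Ignoring symbols of $U$ shows that $\cR_d\subseteq\cR_{d+1}$.

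\begin{theorem}\label{thm:cap}
{\it Capacity with linearly dependent messages.} For every discrete memoryless MAC and all $N_1,\dots,N_K\in\cE$, the capacity region $\cC$ is the closure of $\bigcup_{d\ge1}\cR_d$.
\end{theorem}
\begin{IEEEproof}
{\bf Codebook construction:} Let $R$ satisfy \eqref{eq:region} for a strategy of order $d$. Fix $\epsilon>0$ and put $k_j=\lfloor n(R_j-\epsilon)^+\rfloor$. Draw $n$ random affine maps $\alpha_t:G^k\to G^d$ and $n$ copies $Q_t$ of $Q$, all independently.

{\bf Encoding:} At time $t$, transmitter $i$ sends $f_i(\alpha_t(w)\bmod N_i,\ Q_t)$. By Lemma \ref{lem:affine}a), it can compute this from $w\bmod N_i$.

{\bf Decoding:} Let $T_{E,t}(w)=(\alpha_t(w)\bmod E,\ Q_t)$. Conditions a) and b) of Lemma \ref{lem:dec} follow from Lemma \ref{lem:affine}b) with $\ell=1$. If $E$ is the type of a nonzero element, then $\rho(E,k)>0$, and \eqref{eq:slack} gives $\rho(E,k)\le n(I_E-\epsilon\log2)$. By Lemma \ref{lem:dec}, some sequence of codebooks has $P_e\to0$. Hence $(R-\epsilon)^+\in\cC$, and we let $\epsilon\to0$.

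{\bf Converse:} Given a $(k,n)$ code, take $d\ge\max(1,k_1,\dots,k_J)$ and extend $W$ to $U\in G^d$ by independent uniform symbols. Let $Q$ be uniform on $\{1,\dots,n\}$ and let $X=x_Q(W)$. This is a strategy of order $d$. The added symbols are independent of everything else, so the right side of \eqref{eq:fano} equals $nI_E$. By \eqref{eq:slack},
\[ \big((1-P_e)k/n-1/n\big)^+\in\cR_d. \]
Along a sequence of codes achieving $R$, these vectors tend to $R$.
\end{IEEEproof}

\subsection{Computing the region}

The converse just given uses an order that grows with the blocklength. We now show that any strategy can be compressed to a fixed order at a loss that does not depend on its original order. The proof is a collision estimate in the style of the leftover hash lemma \cite{ILL}.

\begin{theorem}\label{thm:approx}
{\it Exponential convergence in the order.} Let $d\ge1$ and
\[ \delta_d:=\log\Big(1+|\cY|\,2^{-d}\sum_j|G_j|\Big). \]
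For every strategy, of any order, there is a strategy of order $d$ whose informations satisfy $I'_E\ge I_E-\delta_d$ for all $E\in\cE$. Consequently $\cR_d\subseteq\cC$, and
\[ R\in\cC\quad\Longrightarrow\quad(R-\delta_d/\log2)^+\in\cR_d. \]
\end{theorem}
\begin{IEEEproof}
{\bf The new strategy:} Let the given strategy $(Q,f)$ have order $D$. Draw $U'$ uniform on $G^d$ and a random affine map $\alpha:G^d\to G^D$, independently of each other and of $Q$. Use $Q'=(Q,\alpha)$ for time sharing, and send $X=f(U,Q)$ with $U=\alpha(U')$. By Lemma \ref{lem:affine}a) this is a strategy of order $d$. By Lemma \ref{lem:affine}b), $(U,Q,X,Y)$ has the same law as in the given strategy.

{\bf The loss:} Fix $E$, and put $A=(U\bmod E,Q)$ and $A'=(U'\bmod E,Q')$. Then $A$ is a function of $A'$, and $Y$ depends on either only through $X$. By Jensen's inequality,
\begin{equation}
I_E-I'_E=H(Y|A)-H(Y|A')=\Ex\log\frac{p(Y|A')}{p(Y|A)}\ \le\ \log\Ex\sum_y\frac{p(y|A')^2}{p(y|A)}. \label{eq:loss}
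\end{equation}
Terms with $p(y|A)=0$ are omitted throughout.

Write $v_y(u)=V(y|f(u,Q))$. Choose $U''$ so that $(U',U'')$ is an $E$-sample independent of $Q'$. Given $A'$, the variables $v_y(\alpha(U'))$ and $v_y(\alpha(U''))$ are independent, each with mean $p(y|A')$. The last expectation in \eqref{eq:loss} therefore equals
\begin{equation}
\Ex\sum_y\frac{v_y(\alpha(U'))\,v_y(\alpha(U''))}{p(y|A)}. \label{eq:coll}
\end{equation}
We evaluate this by conditioning on $(U',U'')$.

If the pair is $E$-generic, then $(\alpha(U'),\alpha(U''))$ is an $E$-sample. The numerator then has mean $p(y|A)^2$ given $A$, so the conditional value of \eqref{eq:coll} is $1$.

Otherwise, bound $v_y(\alpha(U''))$ by $1$. Since $\alpha(U')$ is still uniform, $v_y(\alpha(U'))$ has mean $p(y|A)$ given $A$, and the conditional value is at most $|\cY|$.

By Lemma \ref{lem:affine}c), \eqref{eq:coll} is at most $1+|\cY|\eta(d,1)$. This proves $I'_E\ge I_E-\delta_d$.

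{\bf The regions:} By \eqref{eq:slack}, the stated implication holds for every $R\in\bigcup_D\cR_D$. It extends to the closure $\cC$ because $\cR_d$ is closed.
\end{IEEEproof}

\begin{remark}
For a fixed channel and fixed groups, accuracy $\delta$ requires only $d=O(\log(1/\delta))$, so the alphabet of $U$ has size polynomial in $1/\delta$. By \eqref{eq:slack}, small errors in the coefficients of the linear program cause small errors in the region. Hence $\cC$ is computable whenever the transition probabilities are.
\end{remark}

\begin{remark}
The limit in $d$ cannot be dropped, even for $K=J=1$, $G_1=\mathbb Z_2$ and $N_{11}=0$. Given $Q$, input probabilities are then multiples of $2^{-d}$. The Z-channel with crossover probability $1/2$ has the unique optimal input law $(3/5,2/5)$, so $\cR_d\ne\cC$ for all $d$.
\end{remark}

\subsection{Comparison to existing rate regions}
\label{sec:compare}

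When $G_j=\mathbb Z_2$, the sections of $U$ are independent auxiliary variables, one for each message, and \eqref{eq:region} takes the form of Han's region \cite{Han}. For dependent equations, it can be far larger than what superposition achieves.

Let $J=1$ and $G_1=\mathbb F_p^2$, and let three transmitters hold $w_1$, $w_2$ and $w_1+w_2$. Their input alphabets are $\mathbb F_p^s$. The channel outputs $(X_1,X_2)$ if $X_3=X_1+X_2$, and an erasure otherwise. The strategy of order $s$ in which each transmitter sends its part of $U$ achieves the sum rate $2s\log p$.

Suppose instead that the inputs are independent, with laws $p_1,p_2,p_3$. The output $(a,b)$ has probability $\pi(a,b)=p_1(a)p_2(b)p_3(a+b)$. Since $z\log(1/z)\le1/e$,
\[ \sum_{a,b}\pi(a,b)\log\frac1{p_1(a)}\ \le\ \frac1e\sum_{a,b}p_2(b)p_3(a+b)=\frac1e. \]
The same holds for the other two factors of $\pi$, and the erasure contributes at most $1/e$ to $H(Y)$. Hence $H(Y)\le4/e$.

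There is no common message here, so superposition coding uses inputs that are independent given $Q$. Its sum rate is at most $4/e$ nats, however large $s$ is. If an affine layer of order $d$ is added, the inputs are independent given $(U,Q)$, and the sum rate is at most $H(U)+4/e=2d\log p+4/e$. Thus no fixed order, with or without additional private layers, comes within a bounded factor of capacity on all channels.

\section{The strong converse}
\label{sec:strong}

Suppose that a code succeeds with a small but fixed probability. Its well-decoded messages then form a set of positive density, but this set need not be a group, and conditioning on it may correlate the inputs in ways that no strategy allows. We will find a full copy of $G^d$ inside it and read a strategy off that copy.

\subsection{Three auxiliary results}

Let $\mathsf B$ be a finite alphabet. A {\it combinatorial embedding} $\sigma:\mathsf B^d\to\mathsf B^m$ is specified by disjoint nonempty sets $\Omega_1,\dots,\Omega_d\subseteq\{1,\dots,m\}$ and by fixed letters in the remaining positions. The word $\sigma(u)$ carries the letter $u_c$ in every position of $\Omega_c$.

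\begin{theorem}\label{thm:dhj}
{\it Multidimensional density Hales--Jewett theorem \cite{FK,Polymath}.} For every finite $\mathsf B$, every $d\ge1$ and every $\beta>0$, there is an $m$ such that each subset of $\mathsf B^m$ of density at least $\beta$ contains $\sigma(\mathsf B^d)$ for some combinatorial embedding $\sigma$.
\end{theorem}

Given a code and distributions $P=(P_1,\dots,P_n)$ on $\cY$, write
\[ D(w\|P):=\sum_{t=1}^nD\big(V(\cdot|x_t(w))\,\big\|\,P_t\big). \]
The next two lemmas are standard, and are proved in the Appendix for completeness. The first is the argument of Wolfowitz \cite{Wolf}.

\begin{lemma}\label{lem:count}
{\it Few decodable messages lie near one output law.} Let $\gamma,\theta>0$, and suppose that $P_t(y)\ge\theta$ for all $t$ and $y$. For every real $a$, at most $(2/\gamma)e^{a+c\sqrt n}$ messages $w$ both satisfy $D(w\|P)\le a$ and are decoded correctly with probability at least $\gamma$. The constant $c$ depends only on $\gamma$, $\theta$ and $|\cY|$.
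\end{lemma}

\begin{lemma}\label{lem:sample}
{\it Estimating an output law from samples.} Let $X^0,\dots,X^\ell$ be independent copies of a channel input $X$, and put
\begin{equation}
\widehat P(y)=\frac{1+\sum_{s=1}^\ell V(y|X^s)}{\ell+|\cY|}. \label{eq:laplace}
\end{equation}
Then $\Ex\,D\big(V(\cdot|X^0)\,\|\,\widehat P\big)\le I(X;Y)+|\cY|/\ell$.
\end{lemma}

\subsection{Rates outside the capacity region}

\begin{theorem}\label{thm:strong}
{\it Strong converse.} For every discrete memoryless MAC and all $N_1,\dots,N_K\in\cE$, any sequence of $(k(n),n)$ codes with $k(n)/n\to R\notin\cC$ has $P_e\to1$.
\end{theorem}
\begin{IEEEproof}
Suppose that $1-P_e\ge2\gamma>0$ along a subsequence. We show that $R\in\cC$. Let $\cA\subseteq G^k$ be the set of messages decoded correctly with probability at least $\gamma$. Its density is at least $\gamma$.

{\bf Choice of parameters:} Fix $\delta\in(0,1)$. Choose $\ell\ge|\cY|/\delta$, and then $d$ with $\eta(d,\ell)\le\delta$. Finally, take $m$ from Theorem \ref{thm:dhj} for this $d$, for $\beta=\gamma/2$, and for the alphabet $\mathsf B=\prod_jG_j$, so that $\mathsf B^m=G^m$. None of these depends on $n$.

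For messages $w^1,\dots,w^\ell$, let $P[w^1,\dots,w^\ell]$ be the sequence of distributions whose $t$-th member is \eqref{eq:laplace} with $X^s=x_t(w^s)$. All its probabilities are at least $\theta=1/(\ell+|\cY|)$.

{\bf Restriction to a bounded set of messages:} Let $\alpha:G^m\to G^k$ be a random affine map. The density of $\alpha^{-1}(\cA)$ in $G^m$ has mean at least $\gamma$. It is therefore at least $\gamma/2$ with probability at least $\gamma/2$.

Call an $E$-generic tuple $(v^0,\dots,v^\ell)$ in $G^m$ {\it bad} if $\alpha(v^0)\in\cA$ and
\[ D\big(\alpha(v^0)\,\big\|\,P[\alpha(v^1),\dots,\alpha(v^\ell)]\big)\le\rho(E,k)-n\delta. \]
By Lemma \ref{lem:affine}b), given $\alpha(v^1),\dots,\alpha(v^\ell)$, the message $\alpha(v^0)$ is uniform on a coset of size $e^{\rho(E,k)}$. By Lemma \ref{lem:count}, the tuple is bad with probability at most $(2/\gamma)e^{-n\delta+c\sqrt n}$.

The number of choices of $E$ and of the tuple does not depend on $n$. For large $n$ we may thus fix a realization of $\alpha$ with no bad tuple, for which $\alpha^{-1}(\cA)$ has density at least $\gamma/2$.

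{\bf Extraction of a strategy:} Theorem \ref{thm:dhj} gives a combinatorial embedding $\sigma$ such that $\phi:=\alpha\circ\sigma$ maps all of $G^d$ into $\cA$. The letters of $\sigma(u')-\sigma(u)$ are those of $u'-u$, each repeated at least once, together with zeros. It follows that $\sigma(u)\bmod E$ is determined by $u\bmod E$, and that $\sigma$ maps $E$-generic tuples to $E$-generic tuples.

In particular, $\phi(u)\bmod N_i$ is determined by $u\bmod N_i$. Hence
\[ X=x_Q(\phi(U)),\qquad Q\text{ uniform on }\{1,\dots,n\}, \]
is a strategy of order $d$. Let $I_E$ denote its informations.

{\bf Rate analysis:} Fix $E$, let $(u^0,\dots,u^\ell)$ be an $E$-sample in $G^d$, and set
\[ \Delta=D\big(\phi(u^0)\,\big\|\,P[\phi(u^1),\dots,\phi(u^\ell)]\big). \]
Apply Lemma \ref{lem:sample} for each time $t$, conditionally on the coset containing the sample. Summing over $t$ and averaging over the coset gives
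\[ \Ex\Delta\le nI_E+n|\cY|/\ell\le nI_E+n\delta. \]

On the other hand, $\Delta\ge0$ always. With probability at least $1-\delta$ the sample is $E$-generic. Its image under $\sigma$ is then $E$-generic and not bad, while $\phi(u^0)\in\cA$, so that $\Delta>\rho(E,k)-n\delta$. Therefore $\Ex\Delta\ge(1-\delta)\rho(E,k)-n\delta$.

Together, the two bounds give $I_E\ge(1-\delta)\rho(E,k)/n-2\delta$ for every $E$. By \eqref{eq:slack},
\[ \big((1-\delta)k/n-2\delta/\log2\big)^+\in\cR_d\subseteq\cC. \]
Let $n\to\infty$ along the subsequence, and then $\delta\to0$. Since $\cC$ is closed, $R\in\cC$.
\end{IEEEproof}

\section{Gaussian channels}
\label{sec:gauss}

On a Gaussian channel only second moments of the inputs enter the converse. We show that all the second moments allowed by the message structure can be produced by superposition.

\subsection{The vector Gaussian MAC}

Let $Y=\bH X+Z$, where $X$ stacks the real input vectors $X_1,\dots,X_K$ and $Z\sim\mathcal N(0,\mathbf I)$. Every codeword of transmitter $i$ has energy at most $nP_i$, with $P_i>0$. For a nonempty set $S\subseteq\{1,\dots,K\}$, put
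\[ N_S:=\sum_{i\in S}N_i. \]
Every transmitter in $S$ knows $W\bmod N_S$, which is the common part of their messages.

A family of positive semidefinite matrices $(\bG_S)$, each of the dimension of $X$, is {\it admissible} if $\bG_S$ vanishes outside the rows and columns of the transmitters in $S$, and $\sum_S\mathrm{tr}\,[\bG_S]_{ii}\le P_i$ for all $i$. Here $[\cdot]_{ii}$ is the diagonal block of transmitter $i$.

\begin{theorem}\label{thm:gauss}
{\it Superposition achieves the Gaussian capacity region.} A vector $R\ge0$ is achievable if and only if some admissible family satisfies
\begin{equation}
\rho(E,R)\ \le\ \frac12\log\det\Big(\mathbf I+\bH\Big(\sum_{S:\,E\not\subseteq N_S}\bG_S\Big)\bH^T\Big)\qquad\text{for all }E\in\cE. \label{eq:gauss}
\end{equation}
\end{theorem}
\begin{IEEEproof}
{\bf Codebook construction:} Fix $\epsilon>0$ and put $k_j=\lfloor n(R_j-\epsilon)^+\rfloor$. Choose $\lambda\in(0,1)$ such that replacing every $\bG_S$ by $\lambda\bG_S$ lowers each right side of \eqref{eq:gauss} by at most $(\epsilon\log2)/2$. For each $S$ and each coset of $N_S^k$, independently draw a word $B_S^n$ with i.i.d.\ $\mathcal N(0,\lambda\bG_S)$ letters.

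{\bf Encoding:} Let $X^n(w)=\sum_SB_S^n(w\bmod N_S)$. Block $i$ involves only sets containing $i$, and so depends only on $w\bmod N_i$. A transmitter whose word violates its power constraint sends zero instead. This has probability tending to zero, and so changes the average error probability by $o(1)$.

{\bf Decoding:} If $\langle w'-w\rangle=E$, the two messages use the same word of layer $S$ when $E\subseteq N_S$, and independent words otherwise. Lemma \ref{lem:dec} thus applies with $T_E=\sum_{S:E\subseteq N_S}B_S$. The information $I(X;Y|T_E)$ is the right side of \eqref{eq:gauss} for the family $(\lambda\bG_S)$. By \eqref{eq:slack} the rate condition of the lemma holds, and $(R-\epsilon)^+$ is achievable. Let $\epsilon\to0$.

{\bf Converse:} We use a decomposition of the Efron--Stein kind \cite{ES}. For a real function $g$ on $G^k$, let $(\Pi_ig)(w)$ be the average of $g$ over $w+N_i^k$. The $\Pi_i$ are orthogonal projections for the uniform measure. They commute, since each is an average of translations of an abelian group. Hence the operators
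\[ \Pi^S:=\prod_{i\in S}\Pi_i\prod_{i\notin S}(\mathrm{Id}-\Pi_i),\qquad S\subseteq\{1,\dots,K\}, \]
are mutually orthogonal projections which sum to the identity.

Given a code, apply $\Pi^S$ to each coordinate of $w\mapsto x_t(w)$, and call the result $B_{S,t}$. Block $i$ of $x_t$ is fixed by $\Pi_i$, so block $i$ of $B_{S,t}$ vanishes when $i\notin S$. In particular $B_{\emptyset,t}=0$. Moreover, $B_{S,t}$ is invariant under $N_i^k$ for each $i\in S$, and is therefore a function of $w\bmod N_S$. By orthogonality, the family
\[ \bG_S:=\frac1n\sum_{t=1}^n\Ex\big[B_{S,t}(W)B_{S,t}(W)^T\big] \]
is admissible.

Fix $E$ and put $\widetilde X_t=\sum_{S:E\not\subseteq N_S}B_{S,t}(W)$. The remaining terms of $X_t$ are functions of $W\bmod E$. Dropping the conditioning and using the maximum-entropy property of the Gaussian law, we obtain
\begin{align*}
I(X_t;Y_t|W\bmod E)&=h(\bH\widetilde X_t+Z_t\,|\,W\bmod E)-h(Z_t)\\
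&\le\tfrac12\log\det\big(\mathbf I+\bH\,\Ex[\widetilde X_t\widetilde X_t^T]\,\bH^T\big).
\end{align*}
By orthogonality again, the time average of $\Ex[\widetilde X_t\widetilde X_t^T]$ is $\sum_{S:E\not\subseteq N_S}\bG_S$. Concavity of $\log\det$ and \eqref{eq:fano} now bound $((1-P_e)\rho(E,k)-\log2)/n$ by the right side of \eqref{eq:gauss}. The admissible families form a compact set, so we may pass to the limit along a subsequence of codes.
\end{IEEEproof}

\subsection{Scalar channels and coherent gain}

\begin{corollary}\label{cor:scalar}
{\it Scalar inverse compute-and-forward without rank conditions.} For $Y=\sum_ig_iX_i+Z$, a vector $R\ge0$ is achievable if and only if there are powers $P_{i,S}\ge0$ with $\sum_{S\ni i}P_{i,S}\le P_i$ such that
\[ \rho(E,R)\le C\Big(\sum_{S:\,E\not\subseteq N_S}\Big(\sum_{i\in S}|g_i|\sqrt{P_{i,S}}\Big)^2\Big)\qquad\text{for all }E\in\cE. \]
\end{corollary}
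\begin{IEEEproof}
If $\bG_S$ has diagonal entries $P_{i,S}$, the Cauchy--Schwarz inequality gives $\bH\bG_S\bH^T\le(\sum_{i\in S}|g_i|\sqrt{P_{i,S}})^2$. A matrix of rank one attains equality.
\end{IEEEproof}

If the transmitters' messages are pairwise independent, then $N_S=G$ whenever $|S|\ge2$, and only the private layers appear. This agrees with the absence of coherent gain found in \cite{CSD} for such equations, and contrasts with Section \ref{sec:compare}.

For an example with dependent common parts, let $J=1$ and $G_1=\mathbb F_p^3$. Let $N_1,\dots,N_4$ be four lines, any three of which span $G_1$, so that each transmitter holds two equations in three unknowns. Take unit gains and equal powers $P$. The six pairs of transmitters have six distinct planes as their $N_S$, while $N_S=G$ for $|S|\ge3$. The constraint for $E=G$ then bounds the sum rate $3R\log p$ by $C(8P)$.

To attain this, give power $P/3$ from each transmitter to each of its three pairs, so that each pair is received with power $4P/3$. A line $E$ lies in at most three of the six planes, and a plane $E$ in at most one. It thus suffices that $R\log p\le C(4P)$ and $2R\log p\le C(20P/3)$. Both follow from $3R\log p=C(8P)$ by concavity of $C$. The sum capacity is therefore $C(8P)$, between the values $C(4P)$ for independent inputs and $C(16P)$ for full cooperation.

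\section{Conclusion}

We have determined the capacity region of the MAC whose transmitters hold arbitrary linear combinations of the messages. On discrete channels, random affine maps followed by symbol maps are optimal, the region is computable, and the strong converse holds. On Gaussian channels, superposition on the common parts is enough.

Several questions remain. The linear program for $\cR_d$ has size doubly exponential in $d$, and a more efficient description would be useful. Our strong converse relies on the density Hales--Jewett theorem and gives no useful speed of convergence, and we have not proved its Gaussian counterpart. Finally, the arguments need the message to be uniform on a group and the receiver to want all of it. Nonuniform sources, and receivers that want only some combinations of the messages, are not covered.

\appendix

\subsection{Proof of Lemma \ref{lem:count}}

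Let $w$ be a message with the two stated properties. When $w$ is sent, the sum
\[ \imath=\sum_t\log\frac{V(Y_t|x_t(w))}{P_t(Y_t)} \]
has mean $D(w\|P)\le a$. Its terms are independent. Since $z\log^2z\le1$ on $[0,1]$, each has second moment at most $v:=2|\cY|+2\log^2(1/\theta)$.

Put $c=\sqrt{2v/\gamma}$. By Chebyshev's inequality, $\imath>a+c\sqrt n$ with probability at most $\gamma/2$. Hence, with probability at least $\gamma/2$, the output lies in the decoding set of $w$ and has $\imath\le a+c\sqrt n$. That decoding set therefore has measure at least $(\gamma/2)e^{-a-c\sqrt n}$ under $\prod_tP_t$. The decoding sets are disjoint, and the bound follows.

\subsection{Proof of Lemma \ref{lem:sample}}

Let $p$ be the law of $Y$. Since $X^0$ is independent of $\widehat P$,
\[ \Ex D\big(V(\cdot|X^0)\|\widehat P\big)=I(X;Y)+\Ex D(p\|\widehat P)\le I(X;Y)+\log\sum_yp(y)^2\,\Ex\frac1{\widehat P(y)}. \]
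Fix $y$ with $p(y)>0$. Pass $X^1,\dots,X^\ell$ independently through the channel, and let $M$ count the outputs equal to $y$. Then $M$ is binomial with parameters $\ell$ and $p(y)$, and its mean given the inputs is $\sum_sV(y|X^s)$. By Jensen's inequality,
\[ \Ex\frac1{1+\sum_sV(y|X^s)}\le\Ex\frac1{1+M}=\frac{1-(1-p(y))^{\ell+1}}{(\ell+1)p(y)}\le\frac1{(\ell+1)p(y)}. \]
The logarithm above is thus at most $\log\frac{\ell+|\cY|}{\ell+1}\le|\cY|/\ell$.

\begin{thebibliography}{99}
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' {\it IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Ahl71} R. Ahlswede, ``Multi-way communication channels,'' in {\it Proc. 2nd Int. Symp. Inf. Theory}, Tsahkadsor, 1971.
\bibitem{Liao} H. Liao, ``Multiple access channels,'' Ph.D. dissertation, University of Hawaii, 1972.
\bibitem{SW} D. Slepian and J. K. Wolf, ``A coding theorem for multiple access channels with correlated sources,'' {\it Bell Syst. Tech. J.}, vol. 52, 1973.
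\bibitem{Han} T. S. Han, ``The capacity region of general multiple-access channel with certain correlated sources,'' {\it Inform. Control}, vol. 40, 1979.
\bibitem{BLW} S. I. Bross, A. Lapidoth, and M. A. Wigger, ``The Gaussian MAC with conferencing encoders,'' in {\it Proc. IEEE Int. Symp. Inf. Theory}, 2008.
\bibitem{RV} H. P. Romero and M. K. Varanasi, ``The $K$-user vector Gaussian multiple-access channel with general messages sets: Capacity, polymatroidal structure, and efficient computation,'' {\it IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{CES} T. M. Cover, A. El Gamal, and M. Salehi, ``Multiple access channels with arbitrarily correlated sources,'' {\it IEEE Trans. Inf. Theory}, vol. 26, 1980.
\bibitem{Dueck81a} G. Dueck, ``A note on the multiple access channel with correlated sources,'' {\it IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{SDN} Y. Song, N. Devroye, and B. Nazer, ``Inverse compute-and-forward: Extracting messages from simultaneously transmitted equations,'' in {\it Proc. IEEE Int. Symp. Inf. Theory}, 2011.
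\bibitem{CSD} Y. Chen, Y. Song, and N. Devroye, ``The capacity region of the $L$-user Gaussian inverse compute-and-forward problem,'' {\it IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{HSP} M. Heidari, F. Shirani, and S. S. Pradhan, ``New sufficient conditions for multiple-access channel with correlated sources,'' arXiv:1603.05274, 2016.
\bibitem{HP} M. Heidari and S. S. Pradhan, ``Structured mappings and conferencing common information for multiple-access channels,'' arXiv:1905.04760, 2019.
\bibitem{Gal} R. G. Gallager, {\it Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{CF} G. Como and F. Fagnani, ``The capacity of finite Abelian group codes over symmetric memoryless channels,'' {\it IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{LFPNG} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``Towards an algebraic network information theory: Simultaneous joint typicality decoding,'' arXiv:1901.03274, 2019.
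\bibitem{Dueck81b} G. Dueck, ``The strong converse of the coding theorem for the multiple-access channel,'' {\it J. Combin. Inform. System Sci.}, vol. 6, 1981.
\bibitem{Ahl82} R. Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' {\it J. Combin. Inform. System Sci.}, vol. 7, 1982.
\bibitem{HY} T. S. Han and H. Yagi, ``Information-spectrum methods for multiple-access channels, Part III: The strong converse in the $K$-user Gaussian case,'' arXiv:2611.16664, 2026.
\bibitem{FK} H. Furstenberg and Y. Katznelson, ``A density version of the Hales--Jewett theorem,'' {\it J. Anal. Math.}, vol. 57, 1991.
\bibitem{ILL} R. Impagliazzo, L. A. Levin, and M. Luby, ``Pseudo-random generation from one-way functions,'' in {\it Proc. ACM Symp. Theory of Computing}, 1989.
\bibitem{Polymath} D. H. J. Polymath, ``A new proof of the density Hales--Jewett theorem,'' {\it Ann. of Math.}, vol. 175, 2012.
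\bibitem{Wolf} J. Wolfowitz, ``The coding of messages subject to chance errors,'' {\it Illinois J. Math.}, vol. 1, 1957.
\bibitem{ES} B. Efron and C. Stein, ``The jackknife estimate of variance,'' {\it Ann. Statist.}, vol. 9, 1981.
\end{thebibliography}
\end{document}
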